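\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\init}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
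\numberwithin{equation}{section}

\begin{document}

\title{The shapes of abelian fields, and Galois fields of bounded shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite abelian group $G$, we determine the shapes of the Galois number fields with group $G$ and their distribution, with no hypothesis on ramification and with a power-saving error term. If $G$ is cyclic, the shapes form a discrete set. If $G$ is elementary abelian, they are equidistributed, in a regularized sense, on finitely many flats. In all other cases, only finitely many fields have their shape in a given compact set. We also count the fields along every direction in which shapes escape to infinity. For an arbitrary finite group $G$, we prove that some number field has infinitely many $G$-extensions of bounded shape if and only if distinct maximal cyclic subgroups of $G$ intersect trivially.
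\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Projecting the ring of integers of a degree $n$ number field away from $1$ gives a lattice of rank $n-1$. Its similarity class is the shape of the field, a point of the space $\mc S_{n-1}$ of all such classes. Terr \cite{Terr} and Bhargava and H \cite{BH} proved that the shapes of $S_n$-fields are equidistributed in $\mc S_{n-1}$ for $n=3,4,5$. Galois fields behave differently. H and Harron \cite{HH} showed that the shapes of $V_4$-quartic fields are equidistributed, in a regularized sense, in two surfaces, while those of $C_4$-quartic fields form a discrete set, each point of which occurs infinitely often. Jakhar and Ray \cite{JR} extended the first result to tame totally real multiquadratic fields, as conjectured by Hassan Haidar. Ray \cite{Ray} then expressed the shape of any tame abelian field through conductors, and found the limiting law of the logarithmic shape parameters after division by the logarithm of the discriminant bound. He asked what happens for wildly ramified fields and for nonabelian groups.

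In this article, we find the distribution of the shapes themselves for all abelian fields. The two behaviours seen in \cite{HH} turn out to be exceptional: for most groups, the shape tends to infinity with the discriminant. We identify the exceptions among all finite groups.

\subsection{Statement of results: abelian case}

Let $G$ be abelian of order $n\geq3$, and let $\mc C$ be its set of nontrivial cyclic subgroups. A \emph{$G$-field} is a Galois number field $K\subseteq\CC$ with an isomorphism $\Gal(K/\QQ)\cong G$. Equivalently, it is a continuous surjection $\rho:\widehat\ZZ^\times\to G$. Its \emph{type} is the restriction $w$ of $\rho$ to $\prod_{p\mid n}\ZZ_p^\times$. There are finitely many types. Put $\Delta_w=\prod_\chi f(\chi w)$, where $\chi$ runs over the characters of $G$ and $f$ denotes the conductor. For $C\in\mc C$, let $m_C$ be the product of the primes $p\nmid n$ with inertia group $C$ in $K$. Set
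\[
z(K)=(\log m_C)_{C\in\mc C},\qquad \ind(z)=\sum_{C\in\mc C}\Big(n-\frac n{|C|}\Big)z_C,
\]
so that $|\Delta_K|=\Delta_w\exp(\ind z(K))$. Finally, let
\begin{equation}\label{eq:HSigma}
H=\{z\in\RR^{\mc C}:\ind(z)=0\},\qquad \Sigma=\{x\in\RR_{\geq0}^{\mc C}:\ind(x)=1\}.
\end{equation}

In \S\ref{sec:abshape}, we show that the shapes of the fields of type $w$ lie on an explicit flat $\sh_w:H\to\mc S_{n-1}$. Call $W\subseteq\mc S_{n-1}$ \emph{admissible} if each $\sh_w^{-1}(W)$ is a finite union of bounded convex subsets of $H$. Every metric ball is admissible. Let $N(X,W)$ be the number of Galois fields with group isomorphic to $G$, with $|\Delta_K|\leq X$, and with shape in $W$. Write
\[
\gamma(m)=\min\Big(\frac12,\frac2{\varphi(m)+1}\Big).
\]

\begin{theoremA}\label{thm:A}
Let $G$ be an abelian group of order $n\geq3$, and let $\epsilon>0$.
\begin{enumerate}
\item Suppose $G=(\ZZ/\ell\ZZ)^r$ with $\ell$ prime and $r\geq2$. Put $b=(n-1)/(\ell-1)$, $\alpha=1/(n-n/\ell)$, and
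\[
\kappa=\prod_p\Big(1-\frac1p\Big)^b\Big(1+\frac{n-1}p\mathbf 1_{\ell\mid p-1}\Big),\qquad
\mu_G=\frac\kappa{|\Aut G|}\sum_w\Delta_w^{-\alpha}(\sh_w)_*\vol_H,
\]
where $\vol_H$ is Lebesgue measure in any $b-1$ of the $b$ coordinates on $H$. For every admissible $W$,
\[
N(X,W)=\mu_G(W)X^\alpha+O\big(X^{\alpha-\alpha\gamma(\ell)/b+\epsilon}\big).
\]
\item Suppose $G$ is cyclic. A compact subset of $\mc S_{n-1}$ contains only finitely many shapes of $G$-fields. For each shape $s$ that occurs, there is $c_s>0$ such that
\[
N(X,\{s\})=c_sX^{1/(n-1)}+O\big(X^{(1-\gamma(n))/(n-1)+\epsilon}\big).
\]
\item In all other cases, only finitely many $G$-fields have their shape in a given compact set.
\end{enumerate}
\end{theoremA}

\begin{remark}\mbox{}
\begin{enumerate}
\item For $V_4$, the error term $o(X^{1/2})$ of \cite{HH} becomes $O(X^{5/12+\epsilon})$. For $C_4$, the error terms of \cite{HH}, which save at most a power of $\log X$ on $X^{1/3}$, become $O(X^{1/6+\epsilon})$.
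\item If the sets $\sh_w^{-1}(W)$ are merely bounded with null boundary, approximation by boxes gives (1) with error $o(X^\alpha)$. One can also fix the signature (Proposition~\ref{prop:sign}). The distribution theorem of \cite{JR} concerns the totally real fields with $\ell=2$ and $w=1$.
\item The number of all fields in (1) has order $X^\alpha(\log X)^{b-1}$ \cite{Wright}. Thus the power of the logarithm is the dimension of the flats, as observed for $V_4$ in \cite{HH}.
\end{enumerate}
\end{remark}

The first two parts are special cases of a count that holds for every abelian group. For $x\in\Sigma$, put $|x|=\sum_Cx_C$ and $\delta(x)=\min\{x_C\gamma(|C|):x_C>0\}$.

\begin{theoremA}\label{thm:B}
Let $G$ be abelian, let $w$ be a type, and let $x\in\Sigma$. There is a nonzero Radon measure $\nu_{w,x}$ on $H$, given by \eqref{eq:nu}, with the following property. For each bounded convex $B\subseteq H$ and each $\epsilon>0$, the number of $G$-fields of type $w$ with $|\Delta_K|\leq X$ and $z(K)\in B+\RR x$ is
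\[
\nu_{w,x}(B)X^{|x|}+O\big(X^{|x|-\delta(x)+\epsilon}\big).
\]
\end{theoremA}

\begin{remark}\mbox{}
\begin{enumerate}
\item There is a vector $a$ with $\ind(a)=1$ such that the shape of $K$ is the image under $\sh_w$ of $z(K)-\ind(z(K))a$. Theorem~\ref{thm:B} asks that this point lie in the moving window $B+\log(|\Delta_K|/\Delta_w)(x-a)$. The range $x\in\Sigma$ is complete, since a tube in any other direction with $\ind(x)=1$ contains only finitely many fields. The three cases of Theorem~\ref{thm:A} are those in which $a$ is an interior point of $\Sigma$, a vertex, or outside $\Sigma$.
\item The exponent $|x|$ is largest on the face of $\Sigma$ spanned by the subgroups of smallest order. This face carries the rescaled limiting law of \cite{Ray}. The count of abelian fields with a separate bound on each $m_C$ is due to Gundlach \cite{Gundlach}.
\end{enumerate}
\end{remark}

\subsection{Statement of results: general case}

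Now let $G$ be any finite group of order $n\geq3$. It has a \emph{cyclic partition} if each element other than $1$ lies in only one maximal cyclic subgroup. Examples are the cyclic and dihedral groups, the groups of prime exponent, $\PSL_2(\FF_q)$, and $\PGL_2(\FF_q)$.

The shape of a $G$-extension $K/k$ of number fields is defined by projecting $\OO_K$ away from $k$. Let $\sk(K/k)$ be the ratio of the largest to the smallest successive minimum of the resulting lattice. For fixed $G$ and $k$, a family has \emph{bounded shape} if its shapes lie in a compact set. By Mahler's criterion, this means that $\sk(K/k)$ is bounded. In \eqref{eq:theta}, we define a rational number $\theta(G)\geq0$ by a linear program. It is zero exactly when $G$ has a cyclic partition.

\begin{theoremA}\label{thm:C}
There is a number field with infinitely many $G$-extensions of bounded shape if and only if $G$ has a cyclic partition. More precisely:
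\begin{enumerate}
\item For every number field $k$ and every $G$-extension $K/k$,
\[
\sk(K/k)\gg_{G,k}|\Delta_K|^{\theta(G)/[k:\QQ]}.
\]
\item If $G$ has a cyclic partition or is solvable, then some number field $k$ has infinitely many $G$-extensions with $\sk(K/k)\asymp|\Delta_K|^{\theta(G)/[k:\QQ]}$.
\item One may take $k=\QQ$ in (2) if $G$ is abelian, dihedral of order $6$, $8$, or $12$, or one of $A_4$ and $S_4$.
\end{enumerate}
\end{theoremA}

\begin{remark}\mbox{}
\begin{enumerate}
\item For example, $\theta(C_2\times C_4)=1/64$ and $\theta(Q_8)=1/36$. The group $S_m$ has a cyclic partition only for $m\leq5$. So for $m\geq6$, the shapes of the Galois fields with group $S_m$ leave every compact set.
\item We do not prove that $k=\QQ$ works for every group with a cyclic partition. That statement would in particular realize every $\PSL_2(\FF_q)$ over $\QQ$. We also leave open the distribution of shapes for nonabelian groups, and the sharpness of (1) for nonsolvable groups without a cyclic partition.
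\item Part (2) rests on a construction of Galois covers of $\PP^1$ whose isotypic bundles are balanced. For related work on such bundles and their analogy with successive minima, see \cite{DP,CVZ,Vem}.
\end{enumerate}
\end{remark}

\subsection{Outline of this article}
In \S\ref{sec:shape}, we compare successive minima with Artin conductors. The group theory in \S\ref{sec:groups} turns this into Theorem~\ref{thm:C}(1). We compute the shapes of abelian fields in \S\ref{sec:abshape} and prove Theorems~\ref{thm:A} and~\ref{thm:B} in \S\ref{sec:count}. The covers are built in \S\ref{sec:covers} and specialized in \S\ref{sec:special}.

\section{The shape of a Galois extension}\label{sec:shape}

Fix a number field $k$ of degree $d$, and let $K/k$ be a $G$-extension. Give $K_\RR=K\otimes_\QQ\RR$ the Minkowski norm $\|\xi\|^2=\sum_{\sigma:K\to\CC}|\sigma(\xi)|^2$. The group $G$ acts by isometries. For a subgroup $J$, write $e_J=|J|^{-1}\sum_{g\in J}g$. Then $e_G$ is the orthogonal projection onto $k_\RR$. The \emph{shape} of $K/k$ is the similarity class of
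\[
\Lambda_K=(1-e_G)\OO_K,
\]
a lattice of rank $d(n-1)$ and covolume $\asymp|\Delta_K|^{1/2}$. For $k=\QQ$, this is the usual shape $\sh(K)$.

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme successive minima of $\Lambda_K$. Let $f_\chi$ be the absolute norm of the Artin conductor of a character $\chi$ of $G$. Implied constants below do not depend on $K$.

\begin{proposition}\label{prop:minima}
For every nontrivial irreducible character $\chi$,
\[
\lambda_{\min}\ll f_\chi^{1/(2d\chi(1))}\ll\lambda_{\max}.
\]
\end{proposition}
\begin{proof}
Let $M$ be a $\ZZ[G]$-lattice with an invariant inner product. By the normal basis theorem, $\mc L(M)=(\OO_K\otimes M)^G$ has rank $d\cdot\operatorname{rk}M$. Let $v(M)$ be the square of its covolume. We first show that $v(M)\asymp f_M$, a form of the classical relation between resolvents and conductors.

Both sides are multiplicative in orthogonal direct sums. An equivariant injection $M\to M'$ with finite cokernel induces a map $\mc L(M)\to\mc L(M')$ with bounded cokernel and bounded distortion. So $v(M)$ depends only on $M\otimes\QQ$, up to a bounded factor. For $M=\ZZ[G/J]$, the lattice $\mc L(M)$ is $\OO_{K^J}$ scaled by a constant, and $v(M)\asymp f_M$ by the conductor--discriminant formula. By Artin's induction theorem, a positive multiple of any rational representation is a difference of permutation representations. This proves the claim for all $M$.

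Choose $M$ whose character is a multiple of the sum of the Galois conjugates of $\chi$. Conjugate characters have equal conductors, so $f_M=f_\chi^{\operatorname{rk}M/\chi(1)}$. Since $M^G=0$, the operator $e_G\otimes1$ kills $\mc L(M)$. Hence $\mc L(M)\subseteq\Lambda_K\otimes M$, and its nonzero vectors have length $\gg\lambda_{\min}$.

The operator $\sum_gg\otimes g$ kills $k_\RR\otimes M$, so it maps $\Lambda_K\otimes M$ into $\mc L(M)$. Its image contains $n\mc L(M)$. Thus all successive minima of $\mc L(M)$ are $\ll\lambda_{\max}$. Minkowski's second theorem for $\mc L(M)$ now gives the result.
\end{proof}

\section{Preliminaries on cyclic subgroups}\label{sec:groups}

\subsection{The exponent $\theta(G)$}
For general $G$, let $\mc C$ be the set of conjugacy classes of nontrivial cyclic subgroups. We write $z_C$ for the coordinate of $z\in\RR^{\mc C}$ at the class of $C$, and define $\ind$, $H$, and $\Sigma$ as in the introduction. From now on, maxima and minima over $\chi$ run over the nontrivial irreducible characters. If $V$ affords $\chi$, put
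\[
L_\chi(z)=\sum_{C\in\mc C}\Big(1-\frac{\dim V^C}{\dim V}\Big)z_C.
\]
Decomposing the regular representation gives
\begin{equation}\label{eq:mean}
\sum_{\chi\neq1}\chi(1)^2L_\chi(z)=\ind(z),\qquad\sum_{\chi\neq1}\chi(1)^2=n-1.
\end{equation}
Define
\begin{equation}\label{eq:theta}
\theta(G)=\frac12\min_{x\in\Sigma}\Big(\max_\chi L_\chi(x)-\min_\chi L_\chi(x)\Big).
\end{equation}
This is a rational linear program, so the minimum is attained at a rational point. Also define $a\in\RR^{\mc C}$ by
\[
a_C=\frac1{(n-1)[N_G(C):C]}\sum_{C'\supseteq C\text{ cyclic}}\mu([C':C]).
\]
Up to the factor $n-1$, these are the coefficients in Brauer's explicit form of Artin induction.

\begin{lemma}\label{lem:a}
The numbers $L_\chi(z)$, $\chi\neq1$, are all equal if and only if $z\in\RR a$, and $\ind(a)=1$. The following are equivalent: $\theta(G)=0$; $a\in\Sigma$; $G$ has a cyclic partition. When they hold, $a_C=1/((n-1)[N_G(C):C])$ for maximal $C$, and $a_C=0$ otherwise.
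\end{lemma}
\begin{proof}
Sum $z_C(1-e_C)/[G:N_G(C)]$ over all nontrivial cyclic subgroups $C$. The result is a central element of $\RR[G]$ that acts by $L_\chi(z)$ on $\chi\neq1$ and by $0$ on the trivial representation. All $L_\chi(z)$ equal $\tau$ exactly when this element is $\tau(1-e_G)$. Both elements have augmentation $0$, so comparing coefficients gives the equivalent condition
\begin{equation}\label{eq:triangular}
\sum_{C\ni g}[N_G(C):C]\,z_C=\tau\qquad\text{for all }g\neq1.
\end{equation}
This system is triangular. By M\"obius inversion, its unique solution is $z=(n-1)\tau a$. By \eqref{eq:mean}, $\ind(a)=1$. It follows that $\theta(G)=0$ if and only if $a\in\Sigma$.

Take $z=a$ in \eqref{eq:triangular}. Each maximal $C$ contributes $\tau>0$ to the left side. If some $g\neq1$ lies in two maximal cyclic subgroups, another term must be negative. If no $g$ does, the vector described in the statement solves the system.
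\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $z_C\geq0$ be the sum of $\log N\mathfrak p$ over the primes $\mathfrak p\nmid n$ of $k$ whose inertia groups are conjugate to $C$. These primes are tame, and the primes dividing $n$ contribute a bounded factor to each conductor. Therefore
\[
\log f_\chi=\chi(1)L_\chi(z)+O(1),\qquad\log|\Delta_K|=\ind(z)+O(1).
\]
By Proposition~\ref{prop:minima},
\[
2d\log\sk(K/k)\geq\max_\chi L_\chi(z)-\min_\chi L_\chi(z)-O(1)\geq2\theta(G)\ind(z)-O(1).\qedhere
\]
\end{proof}

By Hermite's theorem, a family of bounded shape is therefore finite unless $G$ has a cyclic partition. For the converse, we will need the following.

\begin{lemma}\label{lem:generate}
If $x$ attains the minimum in \eqref{eq:theta}, then the subgroups $C$ with $x_C>0$ generate $G$.
\end{lemma}
\begin{proof}
Otherwise they generate a proper normal subgroup, so some $L_\chi(x)$ is $0$. By \eqref{eq:mean}, the difference in \eqref{eq:theta} then exceeds $1/(n-1)$.

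Let $x'\in\Sigma$ have $x'_C$ proportional to the number of $g$ with $\langle g\rangle$ conjugate to $C$. Considering eigenvalues shows that $\dim V^g\leq(\chi(1)+\operatorname{Re}\chi(g))/2$. So the mean of $1-\dim V^g/\dim V$ over $G$ lies in $[1/2,1]$. Hence $\max L_\chi(x')\leq2\min L_\chi(x')$, and the difference at $x'$ is at most $\min L_\chi(x')\leq1/(n-1)$. This contradicts the choice of $x$.
\end{proof}

\subsection{Groups with a cyclic partition}

\begin{lemma}\label{lem:classify}
Suppose $G$ has a cyclic partition. If $G$ is abelian, it is cyclic or elementary abelian. If $G$ is not solvable, it is $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$ with $q\geq4$.
\end{lemma}
\begin{proof}
Elements of $G$ with a common nontrivial power lie in a single cyclic subgroup. Let $G$ be abelian and not cyclic, and choose $p$ with $G[p]$ not cyclic. If $g^p\neq1$, then $gG[p]$ lies in a cyclic subgroup, and hence so does $G[p]$. Thus $G=G[p]$.

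For the second claim, we use the classification of Baer, Kegel, and Suzuki (see \cite{Suzuki,Zappa}). It says that a finite group covered by proper subgroups with pairwise trivial intersections is one of the following: a $p$-group; a group of Hughes--Thompson type, which has a nilpotent normal subgroup of prime index; a Frobenius group; $\PSL_2(\FF_q)$; $\PGL_2(\FF_q)$; a Suzuki group $\mathrm{Sz}(q)$ with $q\geq8$.

The first two kinds are solvable. A Frobenius kernel is nilpotent, and the Sylow subgroups of a Frobenius complement are cyclic or generalized quaternion. Our $G$ contains no $Q_8$, so a complement has cyclic Sylow subgroups and is solvable. Finally, a Sylow $2$-subgroup of $\mathrm{Sz}(q)$ has $q^2-q$ elements of order $4$ and $q-1$ involutions. Some involution then has more than two square roots, and these cannot lie in one cyclic group.
\end{proof}

\section{The shapes of abelian fields}\label{sec:abshape}

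In this section and the next, $G$ is abelian and $k=\QQ$, so $L_\chi(z)=\sum_{C\not\subseteq\ker\chi}z_C$. For tame fields, the formula below is due to Ray \cite{Ray}. The use of Gauss sums to describe the integers of a wild abelian field goes back to Leopoldt \cite{Leopoldt}, and Zhang \cite{Zhang} has shown that conductors and parities determine the integral trace form.

Let $\sigma_u$ be the automorphism $\zeta\mapsto\zeta^u$ of the cyclotomic integers, for $u\in\widehat\ZZ^\times$. For any continuous homomorphism $\rho:\widehat\ZZ^\times\to G$, let $\OO_\rho$ be the set of $\xi\in\CC[G]$ whose coefficients are cyclotomic integers and which satisfy $\sigma_u(\xi)=\rho(u)\xi$ for all $u$. Give $\CC[G]$ its standard norm $\|\xi\|^2=\frac1n\sum_\chi|\chi(\xi)|^2$.

Let $K$ be the fixed field of $\ker\rho$. If $\rho$ is onto, then $\beta\mapsto\sum_gg(\beta)g^{-1}$ is an equivariant isometry from $\OO_K$ onto $\OO_\rho$. In general, $\OO_\rho$ is an orthogonal sum of copies of $\OO_K$, one for each coset of the image of $\rho$. By the conductor--discriminant formula, a $\ZZ$-basis of $\OO_\rho$ is therefore a $\CC$-basis of $\CC[G]$ with
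\begin{equation}\label{eq:det}
|\det|^2=\prod_\chi f(\chi\rho).
\end{equation}
We view a type $w$ as a homomorphism on $\widehat\ZZ^\times$ that is trivial on $\ZZ_p^\times$ for $p\nmid n$.

\begin{definition}
For $z\in\RR^{\mc C}$, let $\sh_w(z)$ be the shape of the lattice $(1-e_G)\OO_w$ with the quadratic form
\[
q_z(\xi)=\sum_{\chi\neq1}\exp(L_\chi(z))\,|\chi(\xi)|^2.
\]
\end{definition}
By Lemma~\ref{lem:a}, $\sh_w$ is invariant under translation by $\RR a$. Preimages and pushforwards under $\sh_w$ always refer to its restriction to $H$.

\begin{theorem}\label{thm:shape}
A $G$-field $K$ of type $w$ has shape $\sh_w(z(K))=\sh_w\big(z(K)-\ind(z(K))a\big)$.
\end{theorem}
\begin{proof}
Write $\rho=w\rho'$. Then $\rho'$ factors through $(\ZZ/m\ZZ)^\times$, where $m=\prod_Cm_C$ is squarefree and prime to $n$. We have $f(\chi\rho')=\exp L_\chi(z(K))$ and $f(\chi\rho)=f(\chi w)f(\chi\rho')$. Put
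\[
\eta=\sum_{j\in(\ZZ/m\ZZ)^\times}\zeta_m^j\,\rho'(j)^{-1}\in\OO_{\rho'}.
\]
Each $\chi(\eta)$ is a Gauss sum to a squarefree modulus, so $|\chi(\eta)|^2=f(\chi\rho')$, even when the character is imprimitive.

Clearly $\eta\OO_w\subseteq\OO_\rho$. Multiplication by $\eta$ on $\CC[G]$ has $|\det|^2=\prod_\chi f(\chi\rho')$, so \eqref{eq:det} shows that $\eta\OO_w=\OO_\rho$. Thus $\eta$ carries $(1-e_G)\OO_w$ onto $(1-e_G)\OO_\rho\cong\Lambda_K$. It pulls the squared norm back to $q_{z(K)}/n$.
\end{proof}

\begin{lemma}\label{lem:proper}
Up to order and bounded factors, the successive minima of $q_z$ on $(1-e_G)\OO_w$ are the numbers $\exp(L_\chi(z)/2)$, $\chi\neq1$. The map $\sh_w:H\to\mc S_{n-1}$ is proper, and metric balls are admissible.
\end{lemma}
\begin{proof}
The rational isotypic sublattices of $(1-e_G)\OO_w$ span a sublattice of finite index. They are orthogonal for every $q_z$. On the one attached to the Galois orbit of $\chi$, whose rank is the size of the orbit, $q_z=\exp(L_\chi(z))q_0$. This gives the first claim. By Lemma~\ref{lem:a}, $\max L_\chi-\min L_\chi$ is a norm on $H$, so $\sh_w$ is proper.

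The same decomposition shows that $z\mapsto q_z$ maps $H$ affinely onto a flat in the symmetric space of positive forms modulo scaling. The preimage in that space of a ball in $\mc S_{n-1}$ is a locally finite union of balls, and these are convex. Together with properness, this gives the last claim.
\end{proof}

\section{The distribution of shapes of abelian fields}\label{sec:count}

\subsection{Reduction to counting tuples}
For a tuple $m=(m_C)_{C\in\mc C}$ of positive integers, let $r(m)$ be the number of homomorphisms $\rho':\prod_{p\nmid n}\ZZ_p^\times\to G$ with these invariants. The number of surjections $\FF_p^\times\to C$ is $\varphi(|C|)$ if $|C|$ divides $p-1$, and is $0$ otherwise. Hence
\begin{equation}\label{eq:euler}
\sum_m\frac{r(m)}{\prod_Cm_C^{s_C}}=\prod_{p\nmid n}\Big(1+\sum_{C:\ |C|\,\mid\,p-1}\varphi(|C|)p^{-s_C}\Big).
\end{equation}
The $G$-fields of type $w$ correspond to those $\rho'$ for which $w\rho'$ is onto.

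\subsection{Counting tuples in logarithmically convex regions}
Fix a nonempty $S\subseteq\mc C$ and positive integers $u=(u_C)_{C\notin S}$. We now write tuples as $(m,u)$ with $m=(m_C)_{C\in S}$. For $p\nmid n\prod u_C$, let $b_p$ be the sum of $\varphi(|C|)$ over the $C\in S$ whose order divides $p-1$. For other $p$, let $b_p=0$. Put
\[
\kappa_S(u)=r(\mathbf 1,u)\prod_p\Big(1-\frac1p\Big)^{|S|}\Big(1+\frac{b_p}p\Big).
\]
Here and in Theorem~\ref{thm:A}, the primes are taken in increasing order.

\begin{proposition}\label{prop:count}
Let $Y_C\geq1$, and let $\Omega\subseteq\prod_{C\in S}(0,Y_C]$ be convex in logarithmic coordinates. Then, uniformly in $\Omega$ and the $Y_C$,
\[
\sum_{m\in\Omega\cap\ZZ^S}r(m,u)=\kappa_S(u)\vol(\Omega)+O\Big(\prod_{C\in S}Y_C\cdot\sum_{C\in S}Y_C^{-\gamma(|C|)+\epsilon}\Big).
\]
If $r(\mathbf 1,u)>0$, then $\kappa_S(u)>0$.
\end{proposition}
\begin{proof}
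Let $F_C=\QQ(\zeta_{|C|})$. A prime $p\nmid n$ has $\varphi(|C|)$ factors of degree one in $F_C$ if $|C|$ divides $p-1$, and none otherwise. By \eqref{eq:euler},
\[
\sum_m\frac{r(m,u)}{\prod m_C^{s_C}}=r(\mathbf 1,u)\prod_{C\in S}\zeta_{F_C}(s_C)\cdot\sum_{j\in\ZZ_{\geq1}^S}\frac{h(j)}{\prod j_C^{s_C}},
\]
where the last series is an Euler product. Its factors are polynomials in the $p^{-s_C}$ of bounded degree and with bounded coefficients, and all but finitely many have no linear terms. Therefore
\begin{equation}\label{eq:h}
\sum_j|h(j)|\prod_Cj_C^{-s}<\infty\qquad\text{for }s>1/2.
\end{equation}

Let $\omega_C$ be the measure on $(0,\infty)$ that counts ideals of $F_C$ by norm, and let $\kappa_C$ be the residue of $\zeta_{F_C}$ at $1$. Landau \cite{Landau} proved that
\[
\omega_C((0,y])=\kappa_Cy+O\big(y^{1-2/(\varphi(|C|)+1)}\big)\qquad(y\geq1).
\]
Put $\delta_C=\gamma(|C|)-\epsilon$, which we may assume positive. For every $y>0$, the measures $\omega_C$ and $\kappa_C\,dy$ give $(0,y]$ mass $O(y)$, and they differ by $O(y^{1-\delta_C})$ on each of its subintervals.

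Fix $j$, and let $\Omega_j$ be obtained by dividing the coordinates of $\Omega$ by the $j_C$. Every line parallel to an axis meets $\Omega_j$ in an interval. Replace the measures $\omega_C$ by $\kappa_C\,dy$ one at a time, each time integrating first in the variable being changed. This gives
\[
\Big(\bigotimes_C\omega_C\Big)(\Omega_j)=\vol(\Omega)\prod_C\frac{\kappa_C}{j_C}+O\Big(\prod_C\frac{Y_C}{j_C}\cdot\sum_C\Big(\frac{j_C}{Y_C}\Big)^{\delta_C}\Big).
\]
Multiply by $r(\mathbf 1,u)h(j)$ and sum over $j$. The errors are summable by \eqref{eq:h}, since $\delta_C<1/2$. Each $\kappa_C$ is a product of values at $1$ of Dirichlet $L$-functions, and inserting their Euler products identifies the constant as $\kappa_S(u)$. Finally, $\sum_jh(j)/\prod j_C$ is an absolutely convergent product of positive factors, so it is positive.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}
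Fix $w$ and $x\in\Sigma$, and let $S$ be the support of $x$. Put
\[
H_u=\{y\in H:y_C=\log u_C\text{ for }C\notin S\}.
\]
The map $(y,\tau)\mapsto(y_C+\tau x_C)_{C\in S}$ is an affine bijection $H_u\times\RR\to\RR^S$. Let $dy$ be the measure on $H_u$ for which $dy\,d\tau$ corresponds to Lebesgue measure. It is a point mass if $|S|=1$. Call $u$ \emph{generating} if $G$ is generated by the image of $w$, the members of $S$, and the $C\notin S$ with $u_C>1$. Define
\begin{equation}\label{eq:nu}
\nu_{w,x}(B)=\frac{\Delta_w^{-|x|}}{|x|}\sum_{u\text{ generating}}\kappa_S(u)\int_{B\cap H_u}\exp\Big(\sum_{C\in S}y_C\Big)dy.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A bounded set meets only finitely many $H_u$, so $\nu_{w,x}$ is a Radon measure. It is nonzero, as one sees by taking the $u_C$ to be distinct primes that are $1$ modulo $n$.

Only finitely many $u$ occur among the tuples whose logarithm lies in $B+\RR x$. Only finitely many of these tuples have $m_C=1$ for some $C\in S$. For all the others, $w\rho'$ is onto exactly when $u$ is generating.

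For each generating $u$, apply Proposition~\ref{prop:count} to the region $\Omega$ given in logarithmic coordinates by $y\in B\cap H_u$ and $\tau\leq\log(X/\Delta_w)$. We may take $Y_C\asymp X^{x_C}$, so the error is $O(X^{|x|-\delta(x)+\epsilon})$. The volume is
\[
\int_{B\cap H_u}\exp\Big(\sum_{C\in S}y_C\Big)dy\cdot\int_{-\infty}^{\log(X/\Delta_w)}\exp(\tau|x|)\,d\tau.
\]
Summing over $u$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Each field underlies $|\Aut G|$ distinct $G$-fields. By Theorem~\ref{thm:shape}, a $G$-field of type $w$ has shape in $W$ exactly when $z(K)\in\sh_w^{-1}(W)+\RR a$.

In case (1), $a_C=\alpha/b$ for each of the $b$ subgroups $C$, and $\sum_Cz_C=\alpha\ind(z)$. So for $x=a$, we have $S=\mc C$ and $dy=\alpha\,d\vol_H$, and the integrand in \eqref{eq:nu} is $1$. Thus $\nu_{w,a}=\kappa\Delta_w^{-\alpha}\vol_H$. Apply Theorem~\ref{thm:B}, using inclusion--exclusion for unions of convex sets.

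In case (2), $a_G=1/(n-1)$ and the other coordinates vanish. Each $H_u$ is a point, and the shape of a field is the image of that point under $\sh_w$. By properness, only finitely many pairs $(w,u)$ give shapes in a compact set. Apply Theorem~\ref{thm:B} to each point $H_u$ that maps to $s$. If $s$ occurs, one of these has $r(\mathbf 1,u)>0$, so $c_s>0$.

Case (3) follows from Lemmas~\ref{lem:a} and~\ref{lem:classify} and Theorem~\ref{thm:C}(1).
\end{proof}

\begin{remark}
For $V_4$, we have $\kappa=\frac18P$ with $P=\prod_{p>2}(1-6p^{-2}+8p^{-3}-3p^{-4})$, and $\vol_H$ is $\frac43\,dx\,dy/xy$ in the coordinates of \cite{HH}. The tame flat covers the space of body-centered shapes six times. Each of the $15$ wild flats covers the space of base-centered shapes twice, and their weights $\Delta_w^{-1/2}$ add up to $15/8$. We recover the constants $\frac16P$ and $\frac5{48}P$ of \cite{HH}.
\end{remark}

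\begin{proposition}\label{prop:sign}
Parts (1) and (2) of Theorem~\ref{thm:A} hold for totally real fields, with the same error terms and with the main terms divided by $|G[2]|$.
\end{proposition}
\begin{proof}
We may assume $n$ is even. A field is totally real when $\rho(-1)=1$, and we detect this with the characters $\psi$ of $G[2]$. Suppose $p\nmid n$ has inertia group $C$ of even order. Then it contributes the involution of $C$ to $\rho(-1)$ if $(p-1)/|C|$ is odd, and contributes $1$ otherwise.

If $\psi\neq1$, then $\psi$ is nontrivial on the involution of at least one $C\in S$. For each such $C$, the weight $\psi(\rho(-1))$ replaces $\zeta_{F_C}$ in the proof of Proposition~\ref{prop:count} by the $L$-function of the quadratic extension $\QQ(\zeta_{2|C|})/F_C$. Landau's estimate holds in each narrow ray class \cite{Landau}, so it applies to this series with $\kappa_C=0$. Only $\psi=1$ contributes to the main term.
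\end{proof}

\section{Galois covers with balanced bundles}\label{sec:covers}

In this section, either $G$ is solvable and $\Gamma=G$, or $\PSL_2(\FF_q)\subseteq G\subseteq\Gamma=\PGL_2(\FF_q)$ with $q\geq4$. Fix a finite multiset $\mc D$ of nontrivial cyclic subgroups of $G$ that generate $G$. Assume $\mc D$ is stable under conjugation by $\Gamma$. Let $y_C$ be the number of its members that are conjugate in $G$ to $C$. Our goal is the following.

\begin{theorem}\label{thm:cover}
For some $N\geq1$, there is a smooth connected $G$-cover $\pi:\mc X\to\PP^1_\CC$, branched only over points of $\ZZ$, such that
\[
\pi_*\OO_{\mc X}\cong\OO\oplus\bigoplus_{\chi\neq1}\OO\big({-N}L_\chi(y)\big)^{\oplus\chi(1)^2}.
\]
\end{theorem}

We first solve the corresponding problem for a degenerate cover, where it becomes linear algebra.

\subsection{Modules of polynomials}
A \emph{configuration of level $N$} is a list of pairs $(C_i,t_i)$, where the $C_i$ run $N$ times through $\mc D$ and the $t_i\in\CC$ are distinct. For a complex representation $V$ of $G$, it defines a $\CC[t]$-module
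\[
M_V=\{v\in V[t]:v(t_i)\in V^{C_i}\text{ for all }i\}.
\]
If $V$ affords $\chi$, this has colength $N\chi(1)L_\chi(y)$ in $V[t]$. Call a submodule $M$ \emph{balanced} if $V[t]=M\oplus V[t]_{<e}$ for some $e\geq0$, where the subscript bounds the degree.

\begin{proposition}\label{prop:config}
There is a configuration with all $t_i\in\QQ$ such that $M_V$ is balanced for every irreducible representation $V$ of $G$.
\end{proposition}

Fix an irreducible representation $V$ of $\Gamma$. The submodules $M\subseteq V[t]$ of colength $c$ are the points of a Quot scheme, which we give the complex topology. Concretely, $M\mapsto M\cap V[t]_{\leq c}$ embeds it in a Grassmannian. The \emph{support} of $M$ will mean that of $V[t]/M$. Let $\init(M)$ be the span of the highest-degree terms of the elements of $M$. It is a graded submodule of the same colength.

Let $\mc Z_N$ be the closure of the set of modules $M_V$ of level $N$, and let $\mc Z=\bigcup_{N\geq1}\mc Z_N$. We will show that $\mc Z$ contains some $t^eV[t]$.

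\begin{lemma}\label{lem:ops}\mbox{}
\begin{enumerate}
\item $\mc Z_N$ is stable under $\Gamma$, under invertible affine substitutions in $t$, and under $M\mapsto\init(M)$.
\item If $M\in\mc Z_N$ and $M'\in\mc Z_{N'}$ have disjoint supports, then $M\cap M'\in\mc Z_{N+N'}$.
\item Let $V=\bigoplus V_j$ as vector spaces. If $\bigoplus t^{e_j}V_j[t]\in\mc Z_N$ and $\bigoplus t^{e'_j}V_j[t]\in\mc Z_{N'}$, then $\bigoplus t^{e_j+e'_j}V_j[t]\in\mc Z_{N+N'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\Gamma$ and the affine group permute the configurations. Also, $\init(M)$ is the limit of $\{v(t/\lambda):v\in M\}$ as $\lambda\to0$. This proves (1).

When the supports are disjoint, $V[t]\to V[t]/M\oplus V[t]/M'$ is onto, so its kernel varies continuously with the pair $(M,M')$. Approximating $M$ and $M'$ by configurations with no common point gives (2).

For (3), translate the second module by $1$, intersect with the first, and apply $\init$.
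\end{proof}

\subsection{Solvable groups}

\begin{lemma}\label{lem:average}
For every solvable subgroup $J\subseteq\Gamma$, the set $\mc Z$ contains a graded $J$-stable module.
\end{lemma}
\begin{proof}
We induct on $|J|$. If $J=1$, take any $\init(M)$ with $M\in\mc Z$. Otherwise, let $J'$ be a normal subgroup of prime index $p$, and let $g\in J\setminus J'$. By induction and translation, there is a $J'$-stable $M\in\mc Z$ with support in $\{1\}$.

Define $T$ on $V[t]$ by $(Tv)(t)=g\,v(\zeta_p^{-1}t)$. The modules $T^jM$, $0\leq j<p$, lie in $\mc Z$ and have disjoint supports. They are $J'$-stable because $g$ normalizes $J'$. They are permuted by $T$ because $T^p=g^p\in J'$. Their intersection $M'$ thus lies in $\mc Z$ and is stable under $J'$ and $T$. The same holds for $\init(M')$. Being graded, $\init(M')$ is also stable under $t\mapsto\zeta_pt$, and so it is stable under $g$.
\end{proof}

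If $\Gamma$ is solvable, take $J=\Gamma$. Since $V$ is irreducible, the resulting module is $t^eV[t]$, as required.

\subsection{The groups $\PSL_2$ and $\PGL_2$}
Let $\Gamma=\PGL_2(\FF_q)$ with $q\geq4$, and let $J=U\rtimes\FF_q^\times$ be a Borel subgroup. We recall the standard description of the representations of $\Gamma$ (see \cite[\S4.1]{Bump}). If $\dim V>1$, then $V|_J=V_0\oplus V^U$, where $V_0$ is irreducible of dimension $q-1$ and $\dim V^U\leq2$. If $\dim V^U=2$, then $V$ is a principal series representation. It is then isomorphic to its complex conjugate, and $J$ acts on $V^U$ through two distinct, complex conjugate characters.

\begin{lemma}\label{lem:matching}
If $V^U\neq0$, some $\Gamma$-translates of $V^U$ form a direct sum of codimension at most $1$ in $V$.
\end{lemma}
\begin{proof}
If $V^U$ is a line, this follows from irreducibility. Otherwise, its translates are planes $\Pi_i$ indexed by $i\in E=\PP^1(\FF_q)$. Call $I\subseteq E$ a \emph{matching} if the sum $\Pi_I=\sum_{i\in I}\Pi_i$ is direct. Lov\'asz's theorem \cite{Lovasz} states that, for any finite family of planes in a vector space $V$, the largest size $\nu$ of a matching is the minimum of
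\[
\dim A+\sum_{j=1}^r\lfloor d_j/2\rfloor,\qquad d_j=\dim\big((A+\Pi_{E_j})/A\big),
\]
over all subspaces $A\subseteq V$ and all partitions of $E$ into nonempty sets $E_1,\dots,E_r$. Fix a minimizing choice.

Let $I$ be a matching of size $\nu$. After deleting at most $\dim(A\cap\Pi_I)$ of its members, its span meets $A$ trivially. At most $\lfloor d_j/2\rfloor$ of the remaining members lie in $E_j$. Comparing with the formula for $\nu$ gives $A\subseteq\Pi_I$. The intersection of all these $\Pi_I$ is $\Gamma$-stable. So either $\Pi_I=V$ and we are done, or $A=0$.

If $A=0$, every largest matching has exactly $\lfloor d_j/2\rfloor$ members in $E_j$. Consider the functions $E\to\CC$ whose sum over a largest matching does not depend on the matching. They form a $\Gamma$-submodule that contains the constants and the indicator function of $E_1$. As $\Gamma$ is doubly transitive, $\CC^E/\CC$ is irreducible. So if $r>1$, the submodule is all of $\CC^E$. The largest matching is then unique, hence equal to $E$, which is impossible since $\dim V=|E|$. Therefore $r=1$ and $\nu=\lfloor\frac12\dim V\rfloor$.
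\end{proof}

\begin{lemma}\label{lem:pgl}
The set $\mc Z$ contains $t^cV[t]$ for some $c$.
\end{lemma}
\begin{proof}
We may assume $\dim V>1$. Lemma~\ref{lem:average} gives a graded $J$-stable module in $\mc Z$. As $V|_J$ is multiplicity free, this module has the form $\bigoplus t^{e_j}V_j[t]$, where the $V_j$ are the irreducible constituents of $V|_J$.

If $\dim V^U=2$, choose an antilinear bijection of $V$ that commutes with $\Gamma$. It preserves $V_0$ and every $V^C$, and it exchanges the two lines $V_j$ in $V^U$. Applied to coefficients, it preserves $\mc Z$, since it only conjugates the points of a configuration. By Lemma~\ref{lem:ops}(3), we can therefore make the exponents on these two lines equal. So in all cases,
\[
t^eV_0[t]\oplus t^{e'}V^U[t]\in\mc Z
\]
for some $e$ and $e'$. We are done if $V^U=0$ or $e=e'$. Otherwise, put $j=|e-e'|$.

Suppose $e'<e$. Call a subspace $P\subseteq V$ \emph{good} if $t^cP[t]+t^{c+j}V[t]\in\mc Z$ for some $c$. Then $V^U$ is good, and translates of good subspaces are good. By Lemma~\ref{lem:ops}(3), so are direct sums of good subspaces. By Lemma~\ref{lem:matching}, either $V$ is good, and we are done, or some hyperplane is good. Since $V^*$ is irreducible, suitable translates of that hyperplane are the coordinate hyperplanes of a basis of $V$. Combining their modules by Lemma~\ref{lem:ops}(3) gives the same exponent on every basis vector.

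Suppose $e'>e$. Now call $P\subseteq V^*$ good if $t^cP^\perp[t]+t^{c+j}V[t]\in\mc Z$ for some $c$. Then $(V^*)^U=V_0^\perp$ is good, and the same argument applies in $V^*$, using dual decompositions of $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:config}]
For each irreducible representation $V$ of $\Gamma$, we have found a module $t^eV[t]$ in some $\mc Z_N$. By Lemma~\ref{lem:ops}(3), we may replace $N$ by any multiple, and so use one $N$ for all $V$.

Being balanced is an open condition, so $M_V$ is balanced for some configuration of level $N$. This says that the evaluation map $V[t]_{<e}\to\bigoplus_iV/V^{C_i}$ is bijective. Its determinant is thus a nonzero polynomial in the $t_i$. Choose distinct rational $t_i$ at which none of these finitely many polynomials vanishes. Finally, every irreducible representation of $G$ is a summand of some $V|_G$, and bijectivity passes to summands.
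\end{proof}

\subsection{Smoothing}
We now split each $t_i$ into two branch points with inverse monodromy, as in Harbater's deformation of mock covers \cite{Harbater}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take the configuration of Proposition~\ref{prop:config}, and let $c_i$ generate $C_i$. For small $\epsilon>0$, cut $\PP^1$ along the segments $[t_i-\epsilon,t_i+\epsilon]$. Take one copy of the cut sphere for each $g\in G$, and glue copy $g$ to copy $gc_i$ across the $i$th cut. This gives a $G$-cover $\pi:\mc X\to\PP^1$ branched at the points $t_i\pm\epsilon$. It is connected because the $c_i$ generate $G$.

A local section of $\pi_*\OO_{\mc X}$ is a holomorphic $\CC^G$-valued function off the cuts that is bounded near their ends and changes by right translation by $c_i$ across the $i$th cut. Decomposing $\CC^G$ under right translation gives $\pi_*\OO_{\mc X}=\bigoplus_V\mc E_{V,\epsilon}^{\oplus\dim V}$, where $V$ runs over the irreducible representations of $G$.

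Away from the cuts, $\mc E_{V,\epsilon}=V\otimes\OO$. On a fixed small disc around $t_i$, it has a basis of sections $f_v\cdot v$, where $v$ runs through an eigenbasis for $c_i$. Here $f_v=1$ if $c_iv=v$, and otherwise
\[
f_v=(t-t_i-\epsilon)^s(t-t_i+\epsilon)^{1-s}=(t-t_i)\Big(1-\frac\epsilon{t-t_i}\Big)^s\Big(1+\frac\epsilon{t-t_i}\Big)^{1-s},
\]
where $s\in(0,1)$ is determined by the eigenvalue. On a fixed annulus around $t_i$, these transition functions are holomorphic and nonvanishing for all small complex $\epsilon$, including $0$. So the $\mc E_{V,\epsilon}$ belong to a holomorphic family of vector bundles. Its member $\mc E_{V,0}$ is the sheaf of sections $v$ of $V\otimes\OO$ with $v(t_i)\in V^{C_i}$ for all $i$.

Let $V$ afford $\chi\neq1$, and put $e=NL_\chi(y)$. Then $\mc E_{V,0}$ has degree $-e\dim V$, and
\[
H^0(\mc E_{V,0}(e-1))=M_V\cap V[t]_{<e}=0.
\]
By semicontinuity, $\mc E_{V,\epsilon}$ has the same degree and the same vanishing for small $\epsilon$. It is a sum of line bundles, so it must be $\OO(-e)^{\oplus\dim V}$. Choose $\epsilon$ rational, and rescale $t$ to make the branch points integers.
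\end{proof}

\section{Galois fields of bounded shape}\label{sec:special}

\begin{proposition}\label{prop:special}
Let $k$ be a number field of degree $d$. Let $\pi:\mc X\to\PP^1_k$ be a smooth, geometrically connected $G$-cover with $\pi_*\OO_{\mc X}\cong\OO\oplus\bigoplus_{j=1}^{n-1}\OO(-e_j)$. Suppose its branch points are the roots of distinct monic irreducible polynomials $R_i\in\ZZ[t]$ of degree at most $2$, and that the roots of $R_i$ have a common ramification index $n_i$. Then for infinitely many positive integers $\tau$, the fibre over $\tau$ is a $G$-extension $K/k$ with
\[
|\Delta_K|\asymp\tau^{2d\sum_je_j},\qquad\sk(K/k)\asymp\tau^{\max e_j-\min e_j}.
\]
\end{proposition}
\begin{proof}
We use Beckmann's theorem \cite[Proposition~4.2]{Beckmann} (see also \cite[\S2.2.3]{Legrand}) in the following form. There is a finite set of primes of $k$, independent of $\tau$, outside which $v_{\mathfrak p}(R_i(\tau))=1$ implies that $\mathfrak p$ has ramification index $n_i$ in the fibre over $\tau$.

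Let $R=\prod R_i$. Choose $p_0$ larger than the residue characteristics of these exceptional primes and the prime divisors of $\Delta_k\operatorname{disc}(R)$. Take it so large that $\deg R\sum_{p>p_0}p^{-2}<1/2$. Fix a residue class, to a modulus $Q$ composed of primes $p\leq p_0$, on which $v_p(R(\tau))$ is constant and finite for each $p\leq p_0$.

If $\tau\leq Y$ and $p^2\mid R(\tau)$ with $p>p_0$, then $p^2$ divides some $R_i(\tau)$, so $p\ll Y$. The number of such $\tau$ in our class is at most
\[
\sum_{p_0<p\ll Y}\deg R\,\Big(\frac Y{Qp^2}+1\Big)\leq\frac Y{2Q}+o(Y).
\]
So for a positive proportion of $\tau$, each $R_i(\tau)$ is a bounded integer times a squarefree product of primes $p>p_0$, and these products are pairwise coprime. By Hilbert's irreducibility theorem, the integers $\tau$ whose fibre is not a field have density zero \cite[Chapter~3]{Serre}, and we discard them. Beckmann's theorem and the Riemann--Hurwitz formula give
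\begin{equation}\label{eq:disc}
|\Delta_K|\gg\prod_i|R_i(\tau)|^{d(n-n/n_i)}\asymp\tau^{2d\sum_je_j}.
\end{equation}

Splitting the trace-zero part of $\pi_*\OO_{\mc X}$ gives functions $\omega_j\in k(\mc X)$ of trace zero, with poles only above $\infty$ and of order at most $e_j$. Together with $1$, they form a basis of each fibre over the affine line. The $i$th coefficient of the characteristic polynomial of $\omega_j$ is a polynomial in $t$ of degree at most $ie_j$. After scaling $\omega_j$, these coefficients lie in $\OO_k[t]$. Thus $\omega_j(\tau)$ is an integer of $K$ with trace zero to $k$, and all its conjugates are $O(\tau^{e_j})$.

Multiplying by a $\ZZ$-basis of $\OO_k$ gives $d(n-1)$ independent vectors in $\Lambda_K$, with $d$ of length $O(\tau^{e_j})$ for each $j$. These bound the successive minima from above. The product of the minima is $\asymp|\Delta_K|^{1/2}$, which by \eqref{eq:disc} is at least a constant times the product of these upper bounds. So each upper bound is sharp up to a constant, and so is \eqref{eq:disc}.
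\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
If $G$ is solvable, let $x$ be a rational minimizer in \eqref{eq:theta}. Choose a conjugation-stable multiset $\mc D$ whose vector $y$ is a positive multiple of $x$. Its members generate $G$ by Lemma~\ref{lem:generate}.

If $G$ is not solvable and has a cyclic partition, it is $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$ by Lemma~\ref{lem:classify}. Let $\mc D$ contain each maximal cyclic subgroup $C$ exactly $|C|$ times. This multiset is stable under all automorphisms of $G$, and its members generate $G$. By Lemma~\ref{lem:a}, $y=n(n-1)a$ is a multiple of the minimizer $x=a$.

In both cases, Theorem~\ref{thm:cover} gives a cover whose $e_j$ are the numbers $N'L_\chi(x)$ for some $N'>0$, each repeated $\chi(1)^2$ times. Thus $\sum e_j=N'$ by \eqref{eq:mean}, and $\max e_j-\min e_j=2N'\theta(G)$. Since the branch points are algebraic, the cover and its $G$-action are defined over a number field $k$. The splitting type over $k$ is the same as over $\CC$. Proposition~\ref{prop:special} gives infinitely many $K$ with $\sk(K/k)\asymp|\Delta_K|^{\theta(G)/d}$.
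\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Let $G$ be abelian, and let $x$ be a minimizer in \eqref{eq:theta}. Theorem~\ref{thm:B} gives infinitely many $G$-fields with $z(K)=x\log|\Delta_K|+O(1)$. By Theorem~\ref{thm:shape} and Lemma~\ref{lem:proper}, they satisfy $\sk(K/\QQ)\asymp|\Delta_K|^{\theta(G)}$.

Each of the five remaining groups has a cyclic partition and acts faithfully on a curve $\mc X$ of genus zero over $\QQ$. Indeed, the three dihedral groups embed in $\PGL_2(\QQ)$, and $S_4$ acts on the conic $x_0^2+x_1^2+x_2^2=0$ by signed permutations. The quotient has genus zero and carries a reduced branch divisor of degree $3$, so it is $\PP^1_\QQ$. The three ramification indices are not all equal, so each branch point has degree at most $2$. Choose $t$ so that the branch points are algebraic integers. Since $h^0(\OO_{\mc X})=1$ and $h^1(\OO_{\mc X})=0$, every $e_j$ is $1$. Proposition~\ref{prop:special} then gives infinitely many fields of bounded shape.
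\end{proof}

The first assertion of Theorem~\ref{thm:C} follows from parts (1) and (2), Lemma~\ref{lem:a}, and Hermite's theorem.

\end{document}
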